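\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[centering]{geometry}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Hofer rigidity of minimal Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Hofer's distance controls the Riemannian geometry of minimal Lagrangian submanifolds of the complex hyperquadric, and of every compact K\"ahler-Einstein manifold with positive Einstein constant. If a minimal Lagrangian submanifold is Hofer-close to a given one with minimal Maslov number at least two, then it is a graph over it, and all its derivatives are bounded linearly by the Hofer distance. No bound on its volume or curvature is assumed. In particular, a minimal Lagrangian submanifold of the hyperquadric which is Hofer-close to a Hamiltonian rigid Gauss image of an isoparametric hypersurface is congruent to it. This is a local version, in positive curvature, of the Thomas--Yau uniqueness theorem. We also show that the global version is false, even modulo isometries.
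\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study to what extent a minimal Lagrangian submanifold is determined by its symplectic position. The ambient space is a compact connected K\"ahler-Einstein manifold $X$ of complex dimension $n$ with Einstein constant $\lambda>0$. All Lagrangian submanifolds are closed, connected and embedded. We denote the minimal Maslov number of $L$ by $N_L$. If $L$ is minimal and orientable, then $N_L\geq 2$.

Our main example is the complex hyperquadric $Q^n\subset\C P^{n+1}(4)$, for which $\lambda=2n$. The Gauss image of an isoparametric hypersurface of $S^{n+1}(1)$ with $g$ distinct principal curvatures is a minimal Lagrangian submanifold of $Q^n$ with minimal Maslov number $2n/g\geq2$ (see \cite{Palmer,MO1,IMMO}). It is natural to ask how these Gauss images can be recognized among all minimal Lagrangian submanifolds. Li, Ma, Van der Veken, Vrancken and Wang \cite{LMVVW} characterized them by the constancy of their angle functions, and proved that every minimal Lagrangian submanifold of $Q^n$ with constant sectional curvature is of this type. For surfaces, there are uniqueness theorems without pointwise assumptions, by Castro and Urbano \cite{CU} for spheres in $Q^2$ and by Luo, Ma and Yin \cite{LMY} for tori in $\C P^2$.

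In arbitrary dimension, the model for such results is the theorem of Thomas and Yau \cite{TY}: a Hamiltonian isotopy class of unobstructed Lagrangian submanifolds of a Calabi-Yau manifold contains at most one special Lagrangian submanifold. We refer to \cite{Imagi,AI,YLi} for extensions and to \cite{LP} for local uniqueness in negative curvature. Joyce \cite[Section 4.2]{Joyce} raised the corresponding question for K\"ahler-Einstein manifolds. For $\lambda>0$ the argument of Thomas and Yau breaks down, and one can only hope for uniqueness modulo isometries. Moreover, the volume of a minimal Lagrangian submanifold is no longer given by a cohomological formula.

We show that rigidity survives locally with respect to Hofer's distance. For a Hamiltonian $H:[0,1]\times X\to\R$ with time-one map $\phi_H$, put
\[
\|H\|=\int_0^1\max_X|H_t|\,dt,\qquad d_H(L,L')=\inf\{\|H\| \mid \phi_H(L)=L'\}.
\]
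This is a metric on every Hamiltonian isotopy class \cite{Chekanov}; it is half of the metric defined by the oscillation of $H$. It involves no derivatives of $H$. For example, every Hofer ball contains Lagrangian submanifolds with arbitrarily large volume which pass through any prescribed finite subset of $X$. Our main result says that minimal Lagrangian submanifolds cannot behave in this way. To state it, we identify a neighborhood of $L_0$ symplectically with a neighborhood of the zero section of $T^*L_0$, with fibres orthogonal to $L_0$.

\begin{theorem}\label{theoMain}
Let $L_0\subset X$ be a minimal Lagrangian submanifold with $N_{L_0}\geq2$. Then there are constants $\epsilon>0$ and $C_0,C_1,\ldots$ with the following property. Every minimal Lagrangian submanifold $L$ with $d_H(L,L_0)<\epsilon$ is the graph of $df$ for a function $f$ on $L_0$ satisfying
\begin{equation}\label{mainest}
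\|f\|_{C^k}\leq C_k\,d_H(L,L_0)\qquad\text{for all }k\geq0.
\end{equation}
In particular, the Hofer topology and the $C^\infty$-topology coincide on the set of minimal Lagrangian submanifolds which are Hamiltonian isotopic to $L_0$.
\end{theorem}

Note that $L_0$ is not assumed to be stable in any sense. The Hamiltonian Jacobi fields of $L_0$ correspond to the solutions of $\Delta f+\lambda f=0$ (see \cite{Oh90}). We call $L_0$ \emph{Hamiltonian rigid} if every solution is the restriction of the Hamiltonian of a Killing field of $X$.

\begin{theorem}\label{theoRigid}
If $L_0$ in Theorem \ref{theoMain} is Hamiltonian rigid, then every minimal Lagrangian submanifold sufficiently Hofer-close to $L_0$ is congruent to $L_0$.

In particular, let $L_0\subset Q^n$ be a Hamiltonian rigid Gauss image of an isoparametric hypersurface. Then every minimal Lagrangian submanifold sufficiently Hofer-close to $L_0$ is the Gauss image of a congruent isoparametric hypersurface.
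\end{theorem}

By the work of Ma and Ohnita \cite{MO1,MO2}, this applies for instance to the totally geodesic sphere, to the Gauss images of Cartan's four hypersurfaces and to those of the homogeneous hypersurfaces with $g=6$. For the Hamiltonian stability and rigidity of the inhomogeneous examples, see \cite{Inhom}.

The heart of the matter is an upper bound for the volume. It holds uniformly on the whole isotopy class.

\begin{theorem}\label{theoVol}
Let $\cL$ be the Hamiltonian isotopy class of a minimal Lagrangian submanifold of $X$ with minimal Maslov number at least two. There is a constant $C$ such that any two minimal $L,L'\in\cL$ satisfy
\begin{equation}\label{volgen}
|\vol L-\vol L'|\leq C\,d_H(L,L')^{1/2}\,(\vol L+\vol L').
\end{equation}
If $X$ is a Hermitian symmetric space, for example $X=Q^n$, then
\begin{equation}\label{volsym}
|\vol L-\vol L'|\leq 2^n\lambda\,d_H(L,L')\,(\vol L+\vol L').
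\end{equation}
\end{theorem}

Finally, the rotational examples of \cite{LMW,LMVVW} show that the restriction on the Hofer distance cannot be dropped.

\begin{theorem}\label{theoEx}
Let $n=3$ or $n\geq5$, and let $L_0\subset Q^n$ be the Gauss image of $S^1(r_1)\times S^{n-1}(r_2)\subset S^{n+1}(1)$. Then $L_0$ is Hamiltonian isotopic to a minimal Lagrangian submanifold which is not isometric to $L_0$. For $n=3$, $L_0$ is Hamiltonian rigid.
\end{theorem}

The constant $\epsilon$ in Theorem \ref{theoMain} is not explicit. We also do not know whether, for $n\geq3$, the totally geodesic spheres of $Q^n$ are the only minimal elements of their whole Hamiltonian isotopy class.

The idea of the proof is the following. We count the intersection points of $L$ with test submanifolds, giving each point a complex weight determined by its Floer degree and its action. A Hamiltonian of norm $\epsilon$ changes the average of this count by at most a multiple of $\epsilon$ times the volumes involved. On the other hand, for a minimal $L$ such averages recover the volume of $L$ exactly. The error can therefore be absorbed. The combination of barcode stability with integral geometry is not new. Cohen-Steiner and Edelsbrunner \cite{CE} used it for curves and surfaces, and \c{C}ineli, Ginzburg and G\"urel \cite{CGG1,CGG2} used it in Floer theory, in particular to prove \emph{lower} semicontinuity of the Lagrangian volume in certain cases. Our families of test submanifolds are their Lagrangian tomographs. We also mention Chass\'e \cite{Chasse}, who deduced Hausdorff convergence from Hofer convergence under a priori Riemannian bounds.

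The paper is organized as follows. In Section 2, we lift Lagrangian submanifolds to a circle bundle over $X$. In Section 3, we define the weighted intersection number and prove that it is stable. Section 4 contains the proof of Theorem \ref{theoVol}. In Section 5, we prove Theorems \ref{theoMain} and \ref{theoRigid}, and in Section 6 we prove Theorem \ref{theoEx}.

\section{The geometry of the anticanonical circle bundle}

We denote the metric of $X$ by $\langle\cdot,\cdot\rangle$ and its K\"ahler form by $\omega=\langle J\cdot,\cdot\rangle$. Recall that $X$ is simply connected \cite{Kobayashi}. Let $\Pi:Y\to X$ be the unit circle bundle of the complex line bundle $\bigwedge^n_\C TX$, and let $\partial_\theta$ be the generator of the circle action. The Levi-Civita connection defines a real one-form $\alpha$ on $Y$ with $\alpha(\partial_\theta)=1$, and the Einstein condition reads
\begin{equation}\label{dalpha}
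d\alpha=-\lambda\,\Pi^*\omega.
\end{equation}
A submanifold of $Y$ is \emph{horizontal} if $\alpha$ vanishes on it. Functions on $X$ are also regarded as functions on $Y$. There is a tautological complex $n$-form on $Y$, given by
\[
\Omega_u(V_1,\ldots,V_n)=(d\Pi V_1\wedge\cdots\wedge d\Pi V_n)/u .
\]
For a Lagrangian submanifold $L$, put
\[
\Lambda_L=\{e_1\wedge\cdots\wedge e_n \mid x\in L,\ \{e_1,\ldots,e_n\}\text{ an orthonormal basis of }T_xL\}\subset Y.
\]
This is the orientation double cover of $L$, so it is canonically oriented. The following is well known (cf. \cite{Oh94}).

\begin{lemma}\label{lemMin}
$L$ is minimal if and only if $\Lambda_L$ is horizontal. In this case, every disc $D$ with boundary on $L$ satisfies $\lambda\int_D\omega=\pi\mu(D)$, where $\mu$ is the Maslov index.
\end{lemma}

\begin{proof}
Let $h$ be the second fundamental form and let $u=e_1\wedge\cdots\wedge e_n$ for a local orthonormal frame. Since $\langle h(\cdot,\cdot),J\cdot\rangle$ is totally symmetric,
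\[
\nabla_Vu=i\sum_j\langle h(V,e_j),Je_j\rangle\,u=i\Big\langle\sum_jh(e_j,e_j),JV\Big\rangle u
\]
for $V$ tangent to $L$. This proves the first statement. In a trivialization of $Y$ over $D$, the argument of $u$ increases by $\pi\mu(D)$ along $\partial D$. The second statement follows from \eqref{dalpha} and Stokes' theorem.
\end{proof}

By a \emph{lift} of a Lagrangian submanifold $L$ we mean an oriented horizontal submanifold $\Lambda\subset Y$ which is a double cover of $L$, such that $u\mapsto-u$ preserves $\Lambda$ and reverses its orientation. A point $u\in\Lambda$ over $x$ orients $T_xL$. For a positive orthonormal basis we write $e_1\wedge\cdots\wedge e_n=\rho_\Lambda(x)u$. This defines a function $\rho_\Lambda:L\to S^1$, and
\begin{equation}\label{calib}
\int_\Lambda\chi\,\Omega=2\int_L\chi\,\rho_\Lambda
\end{equation}
for every function $\chi$ on $X$. Integrals over $L$ are taken with respect to the Riemannian measure. By Lemma \ref{lemMin}, $\rho_\Lambda$ is constant if and only if $L$ is minimal.

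Let $X_H$ be the Hamiltonian vector field, $\omega(X_H,\cdot)=dH$, and let $\hat X_H$ be its horizontal lift. By \eqref{dalpha}, the flow of
\begin{equation}\label{liftflow}
V_H=\hat X_H+\lambda H\partial_\theta
\end{equation}
preserves $\alpha$. It also commutes with the circle action. Hence its time-one map $\hat\phi_H$ sends lifts of $L$ to lifts of $\phi_H(L)$. If $\hat\psi$ is another such map, covering $\psi$, then
\begin{equation}\label{conj}
\hat\psi\circ\hat\phi_H\circ\hat\psi^{-1}=\hat\phi_{H\circ\psi^{-1}},\qquad\|H\circ\psi^{-1}\|=\|H\|.
\end{equation}

From now on, $L_0$ is a minimal Lagrangian submanifold with $N=N_{L_0}\geq2$, $\cL$ is its Hamiltonian isotopy class and $\Lambda_0=\Lambda_{L_0}$. All elements of $\cL$ have lifts, and they are monotone with minimal Maslov number $N$.

\section{Weighted intersection numbers of Lagrangian submanifolds}

Let $L,K\in\cL$ be transversal, with lifts $\Lambda$ and $\Gamma$. For $x\in L\cap K$, choose $u\in\Lambda$ and $v\in\Gamma$ over $x$. They orient $T_xL$ and $T_xK$. We denote by $\sgn(u,v)$ the sign of $\det(\omega(e_j,e'_k))$, where $\{e_j\}$ and $\{e'_k\}$ are positive bases of these spaces. The number $\sgn(u,v)\,v/u\in S^1$ does not depend on the choice of $u$ and $v$, and we define
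\begin{equation}\label{defZ}
Z(\Lambda,\Gamma)=\sum_{x\in L\cap K}\sgn(u,v)\,\frac vu .
\end{equation}
The next estimate involves only the two ends of an isotopy, and none of the intermediate submanifolds.

\begin{proposition}\label{propZ}
Let $L'=\phi_H(L)$ and $\Lambda'=\hat\phi_H(\Lambda)$. If $L$ and $L'$ are transversal to $K$, then
\begin{equation}\label{estZ}
|Z(\Lambda',\Gamma)-Z(\Lambda,\Gamma)|\leq\lambda\|H\|\,\big(\#(L\cap K)+\#(L'\cap K)\big).
\end{equation}
\end{proposition}

We first recall the facts from Floer theory which we need. The space of paths from $L$ to $K$ is connected, since $X$ is simply connected. Fix a base path and a lift of it to a path from $\Lambda$ to $\Gamma$. A \emph{capping} of a path $\gamma$ is a homotopy from the base path to $\gamma$ through paths from $L$ to $K$. Lifting this homotopy gives a path $\hat\gamma$ from $\Lambda$ to $\Gamma$ over $\gamma$. By \eqref{dalpha},
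\begin{equation}\label{action}
\mathcal A_H=\int_0^1H_t(\gamma(t))\,dt-\frac1\lambda\int_{\hat\gamma}\alpha
\end{equation}
is the usual symplectic action, up to a constant independent of $H$.

The critical points of $\mathcal A_H$ are the capped trajectories of $X_H$ from $L$ to $K$, and these trajectories correspond to the points of $L'\cap K$. A capped trajectory has an integer degree, given by its Maslov index. Two cappings of a trajectory differ by an annulus, which is homologous to the difference of a disc on $L$ and a disc on $K$. By Lemma \ref{lemMin}, a change of capping therefore changes the degree by $mN$, where $m\in\Z$ is arbitrary, and the action by $m\pi N/\lambda$. We identify cappings with the same degree. Let $CF_k(H)$ be the finite dimensional $\Z_2$-vector space spanned by the capped trajectories of degree $k$. We use the following standard results.

\begin{itemize}
\item[(F1)] Orient $T_xL'$ and $T_xK$ by the end points of $\hat\gamma$, the first one being transported by $\hat\phi_H$. Then the intersection sign of a generator of degree $k$ is $(-1)^k$, up to a sign depending only on the base path (see \cite{Seidel}).
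\item[(F2)] The Floer differential $CF_k(H)\to CF_{k-1}(H)$ strictly decreases the action. Its square vanishes, because $L$ and $K$ are monotone, Hamiltonian isotopic and $N\geq2$ (see \cite{Oh93}). The homology in degree $k$ of the subcomplexes $\{\mathcal A_H\leq a\}$, $a\in\R$, is described by a finite barcode $\mathcal B_k(H)$. Counted with multiplicity, the actions of the generators of degree $k$ are the left end points of $\mathcal B_k(H)$ together with the finite right end points of $\mathcal B_{k-1}(H)$ (see \cite{UZ}).
\item[(F3)] For every $\epsilon>\|H\|$, the continuation maps give an $\epsilon$-interleaving of the filtered homologies for $0$ and for $H$ (see \cite{UZ,KS}). By the algebraic stability theorem \cite{BL}, there is then a partial matching between $\mathcal B_k(0)$ and $\mathcal B_k(H)$ such that corresponding end points of matched bars differ by at most $\epsilon$ and unmatched bars have length at most $2\epsilon$.
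\end{itemize}

\begin{proof}[Proof of Proposition \ref{propZ}]
Let $\hat\gamma$ belong to a generator, and put $u=\hat\phi_H(\hat\gamma(0))$ and $v=\hat\gamma(1)$. The integral of $\alpha$ along the flow line of \eqref{liftflow} from $\hat\gamma(0)$ to $u$ is $\lambda\int H_t\,dt$. Comparing this flow line with $\hat\gamma$, we obtain from \eqref{action} that $v/u=e^{-i\lambda\mathcal A_H}$. By (F1), the corresponding term of \eqref{defZ} is $\pm(-1)^ke^{-i\lambda\mathcal A_H}$, with a fixed sign.

Every trajectory has exactly one capping with degree in $\{0,\ldots,N-1\}$. Moreover, $\mathcal B_{N-1}(H)$ is the translate of $\mathcal B_{-1}(H)$ by $\pi N/\lambda$. Hence (F2) gives
\begin{equation}\label{Zbars}
Z(\Lambda',\Gamma)=\pm\sum_{k=0}^{N-1}(-1)^k\sum_{[a,b)\in\mathcal B_k(H)}\big(e^{-i\lambda a}-e^{-i\lambda b}\big),
\end{equation}
where the last term is omitted if $b=\infty$. The number of finite end points in this sum is $\#(L'\cap K)$. The same formula, with the same sign, holds for $Z(\Lambda,\Gamma)$ and the barcodes $\mathcal B_k(0)$.

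We subtract the two formulas and use (F3). A matched pair of finite end points contributes at most $\lambda\epsilon$. An unmatched bar has two finite end points and contributes at most $2\lambda\epsilon$. Thus the difference is at most $\lambda\epsilon$ times the total number of finite end points. Letting $\epsilon\to\|H\|$ proves \eqref{estZ}.
\end{proof}

\section{The volume of minimal Lagrangian submanifolds}

In this section, we average \eqref{estZ} over families of test submanifolds $K$. We begin with the symmetric case, where the average can be computed exactly.

\subsection{Hermitian symmetric spaces}

Let $X$ be Hermitian symmetric, and let $G$ be the identity component of its isometry group, with its Haar probability measure. The elements of $G$ are Hamiltonian diffeomorphisms, so $\sigma L_0\in\cL$ for $\sigma\in G$.

\begin{lemma}\label{lemKin}
For every lift $\Lambda$ of any $L\in\cL$,
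\[
\int_GZ(\Lambda,\Lambda_{\sigma L_0})\,d\sigma=\Big(\frac i2\Big)^n\,\frac{\vol L_0}{\vol X}\int_L\rho_\Lambda,
\qquad
\int_G\#(L\cap\sigma L_0)\,d\sigma\leq\frac{\vol L_0}{\vol X}\,\vol L.
\]
\end{lemma}

\begin{proof}
For $x\in L$ and $y\in L_0$, let $G_{xy}=\{\sigma \mid \sigma y=x\}$, with its invariant probability measure. Fix orthonormal bases $\{e_j\}$ of $T_xL$ and $\{e'_k\}$ of $T_yL_0$. For $\sigma\in G_{xy}$, define a unitary matrix $U$ by $d\sigma(e'_k)=\sum_jU_{jk}e_j$. Then $\omega(e_j,d\sigma(e'_k))=\im U_{jk}$. The kinematic formula \cite{Howard} states that, for a bounded measurable function $\Phi$,
\[
\int_G\sum_{x\in L\cap\sigma L_0}\Phi(x,\sigma)\,d\sigma=\frac1{\vol X}\int_L\int_{L_0}\int_{G_{xy}}\Phi(x,\sigma)\,|\det\im U|\,d\sigma\,dy\,dx .
\]
Taking $\Phi=1$ gives the inequality, since $|\det\im U|\leq1$.

The term of \eqref{defZ} at $x$ is $\Phi=\sgn(\det\im U)\,\rho_\Lambda(x)\det U$. So we have to average $\det(\im U)\det U$ over $G_{xy}$. The isotropy group at $x$ contains a circle which acts on $T_xX$ by the scalars $e^{it}$, and
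\[
\det\big(\im(e^{it}U)\big)\det(e^{it}U)=\det\Big(\frac{e^{2it}UU^T-\mathrm{Id}}{2i}\Big).
\]
This is a polynomial in $e^{2it}$, so its average over $t$ is its constant term $(i/2)^n$. This proves the equality.
\end{proof}

\subsection{General K\"ahler-Einstein manifolds}

Let $K\in\cL$ have a lift $\Gamma$, and let $h_1,\ldots,h_m$ be functions on $X$ whose differentials span $T_y^*K$ for every $y\in K$. For $w\in\R^m$, put
\[
\hat\psi_w=\hat\phi_{w_1h_1}\circ\cdots\circ\hat\phi_{w_mh_m},\qquad\Gamma_w=\hat\psi_w(\Gamma),\qquad K_w=\psi_w(K),
\]
where $\psi_w$ is the diffeomorphism covered by $\hat\psi_w$. On a small ball $W$ around $0$, the map $W\times K\to X:(w,y)\mapsto\psi_w(y)$ is a submersion. Let $\tau$ be a non-negative $m$-form with compact support in $W$ which is positive at $0$. We call these data a \emph{test family}. By Sard's theorem, almost every $K_w$ is transversal to a given $L$.

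\begin{lemma}\label{lemCrofton}
For every test family there are a constant $C$ and a smooth complex $n$-form $\beta$ on $Y$ such that, for every lift $\Lambda$ of any $L\in\cL$,
\begin{equation}\label{crofton}
\int_W\#(L\cap K_w)\,\tau\leq C\vol L,\qquad\int_WZ(\Lambda,\Gamma_w)\,\tau=\int_\Lambda\beta .
\end{equation}
If $\chi$ is a real function on $X$ and $\Lambda^s=\hat\phi_{s\chi}(\Lambda)$, then
\begin{equation}\label{variation}
\frac d{ds}\int_{\Lambda^s}\beta=-i\lambda\int_{\Lambda^s}\chi\,\beta .
\end{equation}
\end{lemma}

\begin{proof}
The map
\[
e:W\times\Gamma\times S^1\to Y:(w,v_0,\zeta)\mapsto\zeta^{-1}\hat\psi_w(v_0)
\]
is a submersion between oriented manifolds. The preimage $e^{-1}(\Lambda)$ is the $m$-dimensional manifold of all $(w,u,v)$ with $u\in\Lambda$, $v\in\Gamma_w$ and $\Pi(u)=\Pi(v)$, and on it $\zeta=v/u$. Every transversal point of $L\cap K_w$ gives four points of $e^{-1}(\Lambda)$ over $w$. At each of them, the projection to $W$ has local degree $\sgn(u,v)$, up to a sign depending only on $m$ and $n$.

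By the coarea formula, the part of $e^{-1}(\Lambda)$ over the support of $\tau$ has volume at most $C\vol L$. The area formula for the projection to $W$ then gives the inequality in \eqref{crofton}. The equality holds for $\beta=\pm\frac14e_*(\zeta\tau)$, where $e_*$ denotes integration over the fibres.

To prove \eqref{variation}, consider the manifold of all $(s,w,u,v)$ with $(w,u,v)\in e^{-1}(\Lambda^s)$, and regard $u$ and $v$ as maps from it to $Y$. From $v=\zeta u$ we get $d\zeta=i\zeta(v^*\alpha-u^*\alpha)$. Since every $\Gamma_w$ is horizontal, $v^*\alpha$ is a combination of $dw_1,\ldots,dw_m$. Since every $\Lambda^s$ is horizontal, \eqref{liftflow} gives $u^*\alpha=\lambda\chi\,ds$. Therefore
\[
d(\zeta\tau)=-i\lambda\chi\,\zeta\,ds\wedge\tau,
\]
and \eqref{variation} follows from Stokes' theorem.
\end{proof}

\begin{lemma}\label{lemSpan}
There are finitely many test families, with forms $\beta_1,\ldots,\beta_r$, and smooth complex functions $\chi_1,\ldots,\chi_r$ on $X$ such that $\Omega=\sum_a\chi_a\beta_a$ on every lift of a Lagrangian submanifold.
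\end{lemma}

\begin{proof}
The form $\Omega$ and the forms $\beta$ vanish on $\partial_\theta$, and they are multiplied by $e^{-i\theta}$ under the action of $e^{i\theta}$. Hence they define sections of the vector bundle
\[
E=\big(\textstyle\bigwedge^n_\C TX\big)^*\otimes_\R\big(\bigwedge^nT^*X\big/\omega\wedge\bigwedge^{n-2}T^*X\big)
\]
over $X$, and their restrictions to lifts depend only on these sections. By compactness and a partition of unity, it suffices to show that the forms $\beta$ span $E_x$ for every $x\in X$.

Let $P\subset T_xX$ be a Lagrangian subspace, and let $\nu_P$ be the pullback to $T_xX$ of a volume form of $T_xX/P$. Hamiltonian diffeomorphisms act transitively on germs of Lagrangian submanifolds, so some $K\in\cL$ passes through $x$ with $T_xK=P$. Choose $h_1,\ldots,h_n$ whose differentials span $T_x^*K$, and complete them to a test family by functions $h_{n+1},\ldots,h_m$ which vanish near $x$. If $W$ is small, then $x\in K_w$ exactly when $w_1=\cdots=w_n=0$. For these $w$, the lift $\Gamma_w$ coincides with $\Gamma$ over a neighborhood of $x$, and the first $n$ parameters define an isomorphism $\R^n\to T_xX/P$ which does not depend on $w$. So there is no cancellation in the fibre integral, and the value of $\beta$ at a point over $x$ is a non-zero multiple of $\Pi^*\nu_P$.

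The classes of the forms $\nu_P$ in $\bigwedge^nT_x^*X/\omega\wedge\bigwedge^{n-2}T_x^*X$ are non-zero, because $\nu_P$ does not vanish on a Lagrangian complement of $P$. They span a subspace which is invariant under the linear symplectic group. This representation is irreducible, so they span the whole space.
\end{proof}

\begin{proposition}\label{propMeasure}
For every smooth function $\chi$ on $X$ there is a constant $C_\chi$ with the following property. If $\Lambda$ is a lift of $L\in\cL$, $L'=\phi_H(L)$ and $\Lambda'=\hat\phi_H(\Lambda)$, then
\begin{equation}\label{estMeasure}
\Big|\int_{L'}\chi\,\rho_{\Lambda'}-\int_L\chi\,\rho_\Lambda\Big|\leq C_\chi\,\|H\|^{1/2}\,(\vol L+\vol L').
\end{equation}
\end{proposition}

\begin{proof}
Put $\epsilon=\|H\|$ and $V=\vol L+\vol L'$. We may assume that $0<\epsilon\leq1$. By \eqref{calib} and Lemma \ref{lemSpan}, it suffices to show that
\begin{equation}\label{estbeta}
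\Big|\int_{\Lambda'}\chi\,\beta-\int_\Lambda\chi\,\beta\Big|\leq C\epsilon^{1/2}V
\end{equation}
for a real function $\chi$ and the form $\beta$ of a test family. Here and below, $C$ depends only on $\chi$ and on the test family. For $s\in[0,1]$, put
\[
F(s)=\int_{\hat\phi_{s\chi}(\Lambda')}\beta-\int_{\hat\phi_{s\chi}(\Lambda)}\beta .
\]
By \eqref{conj}, the two lifts in this formula are related by a Hamiltonian of norm $\epsilon$, and their volumes are at most $CV$. Integrating \eqref{estZ} over $W$ and using \eqref{crofton}, we obtain $|F(s)|\leq C\epsilon V$. On the other hand, $F''(s)$ is obtained by replacing $\beta$ by its second Lie derivative along $V_\chi$, so $|F''(s)|\leq CV$. Taylor's formula on $[0,\epsilon^{1/2}]$ gives $|F'(0)|\leq C\epsilon^{1/2}V$. By \eqref{variation}, this is \eqref{estbeta}.
\end{proof}

\subsection{Proof of Theorem \ref{theoVol}}

Let $L$ and $L'=\phi_H(L)$ be minimal, and take $\Lambda=\Lambda_L$ and $\Lambda'=\hat\phi_H(\Lambda)$. Then $\rho_\Lambda=1$ and $\rho_{\Lambda'}$ is a constant of modulus one, so
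\begin{equation}\label{nocancel}
|\vol L'-\vol L|\leq\Big|\int_{L'}\rho_{\Lambda'}-\int_L\rho_\Lambda\Big|.
\end{equation}
Taking $\chi=1$ in \eqref{estMeasure} and the infimum over $H$ proves \eqref{volgen}. If $X$ is Hermitian symmetric, we apply \eqref{estZ} with $K=\sigma L_0$ and integrate over $G$. By Lemma \ref{lemKin}, the right hand side of \eqref{nocancel} is at most $2^n\lambda\|H\|(\vol L+\vol L')$. This proves \eqref{volsym}.
\qed

\begin{remark}
Minimality of $L'$ enters only through \eqref{nocancel}. For a general Lagrangian submanifold, the phase $\rho_{\Lambda'}$ oscillates and a large volume can go undetected.
\end{remark}

\section{Minimal Lagrangian submanifolds at small Hofer distance}

We first write down the equation for minimal graphs over $L_0$. In cotangent coordinates near $L_0$ we have $\omega=\sum dq_j\wedge dp_j$. Parallel transport of $\Lambda_0$ along the rays of the fibres defines a section $\mathbf s$ of $Y$, up to sign, on this neighborhood. The form $\mathbf s^*\alpha-\lambda\,p\,dq$ is closed by \eqref{dalpha}, and it vanishes on $L_0$ and on radial vectors. Hence
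\begin{equation}\label{gauge}
\mathbf s^*\alpha=\lambda\,p\,dq .
\end{equation}
Let $L$ be the graph of a closed one-form $\eta$ which is small in $C^1$. Then $\Lambda_L=\{\pm e^{i\Theta}\mathbf s\}$, where $\Theta=\Theta(x,\eta,\nabla\eta)$ is a smooth real function with $\Theta(x,0,0)=0$. By Lemma \ref{lemMin} and \eqref{gauge}, $L$ is minimal if and only if $d\Theta+\lambda\eta=0$. In this case $\eta=df$ for $f=-\Theta/\lambda$. We call $f$ the \emph{potential} of $L$. It satisfies
\begin{equation}\label{graphlift}
\Lambda_L=\{\pm e^{-i\lambda f}\mathbf s\}
\end{equation}
and $\Theta(x,df,\nabla^2f)+\lambda f=0$. The linearization of this equation is the Jacobi equation of \cite{Oh90}, so it has the form
\begin{equation}\label{pde}
\Delta f+\lambda f=R(x,df,\nabla^2f),
\end{equation}
where $R$ is smooth and vanishes to second order at $(x,0,0)$. If $\|f\|_{C^3}$ is small, then \eqref{pde} is uniformly elliptic and all derivatives of $f$ are bounded. Regarding \eqref{pde} as a homogeneous linear equation for $f$, we then obtain from the Schauder estimates that
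\begin{equation}\label{schauder}
\|f\|_{C^k}\leq C'_k\|f\|_{C^0}\qquad\text{for all }k.
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{theoMain}:}
Let $L_j=\phi_{H_j}(L_0)$, $j\geq1$, be minimal, with $\epsilon_j=\|H_j\|\to0$. Put $\Lambda_j=\hat\phi_{H_j}(\Lambda_0)$, and let $\rho_j\in S^1$ be the constant value of $\rho_{\Lambda_j}$.

\textit{Step 1: The Riemannian measures of $L_j$ converge weakly to that of $L_0$.} By \eqref{volgen}, the volumes of $L_j$ are bounded and converge to $\vol L_0$. By \eqref{estMeasure},
\[
\rho_j\int_{L_j}\chi\to\int_{L_0}\chi
\]
for every smooth function $\chi$. Taking $\chi=1$ gives $\rho_j\to1$, and the claim follows.

\textit{Step 2: $L_j$ converges smoothly to $L_0$.} Embed $X$ isometrically in a Euclidean space, so that the $L_j$ have uniformly bounded mean curvature. The monotonicity formula gives a uniform lower bound for the volume of $L_j$ in a ball of fixed radius centered on $L_j$. Together with Step 1, this shows that $L_j\to L_0$ in the Hausdorff distance.

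Given $\delta>0$, choose a small $r$ such that the volume of $L_0$ in every ball of radius $r$ centered on $L_0$ is less than $1+\delta/2$ times that of a flat $n$-disc of radius $r$. By Step 1, the same holds for $L_j$ with $1+\delta$ if $j$ is large. For $\delta$ and $r$ small enough, Allard's regularity theorem \cite{Allard} implies that, in balls of a fixed smaller radius, $L_j$ is a single graph with uniform $C^{1,1/2}$-bounds. By elliptic regularity, $L_j\to L_0$ smoothly and with multiplicity one.

Since the sequence was arbitrary, every minimal Lagrangian submanifold sufficiently Hofer-close to $L_0$ has a potential, which tends to zero in $C^\infty$ with the Hofer distance. In view of \eqref{schauder}, it remains to prove \eqref{mainest} for $k=0$.

\textit{Step 3: The potentials $f_j$ of $L_j$ satisfy $|f_j(x)-f_j(y)|=O(\epsilon_j)$ for any fixed $x,y\in L_0$.} Choose $K\in\cL$ which is transversal to $L_0$ and coincides near $x$ with the fibre $T_x^*L_0$, and let $\Gamma$ be a lift of $K$. By \eqref{gauge}, $\Gamma$ is a constant multiple of $\pm\mathbf s$ over this piece of the fibre. Let $\chi$ be a function equal to $1$ near $x$ and to $0$ near the other points of $K\cap L_0$. Fix a small $s>0$ and put $K'=\phi_{s\chi}(K)$ and $\Gamma'=\hat\phi_{s\chi}(\Gamma)$. Then $K'\cap L_0=K\cap L_0$, and $K'=K$ near these points. Moreover, $\Gamma'=e^{i\lambda s}\Gamma$ over a neighborhood of $x$, and $\Gamma'=\Gamma$ near the other intersection points.

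By Step 2, for large $j$ the submanifold $L_j$ meets $K$ and $K'$ transversally in the same $\#(K\cap L_0)$ points. The terms of \eqref{defZ} for $\Gamma$ and $\Gamma'$ differ only at the point $df_j(x)$. Since $\Lambda_j=\rho_j^{-1}\Lambda_{L_j}$, it follows from \eqref{graphlift} that
\[
Z(\Lambda_j,\Gamma')-Z(\Lambda_j,\Gamma)=\kappa\,\rho_j\,e^{i\lambda f_j(x)},\qquad Z(\Lambda_0,\Gamma')-Z(\Lambda_0,\Gamma)=\kappa,
\]
where $\kappa$ is a constant with $|\kappa|=|e^{i\lambda s}-1|\neq0$. Applying Proposition \ref{propZ} to $\Gamma$ and to $\Gamma'$ gives
\[
|\rho_je^{i\lambda f_j(x)}-1|=O(\epsilon_j).
\]
The same holds at $y$. As $f_j\to0$, the claim follows.

\textit{Step 4: Conclusion.} Suppose that \eqref{mainest} fails for $k=0$, whatever $\epsilon$ and $C_0$ are. Then there is a sequence as above with $f_j\neq0$ and $\epsilon_j/\|f_j\|_{C^0}\to0$. By \eqref{pde} and \eqref{schauder}, a subsequence of $f_j/\|f_j\|_{C^0}$ converges smoothly to a non-zero solution $f$ of $\Delta f+\lambda f=0$. By Step 3, $f$ is constant, which is impossible since $\lambda\neq0$. This proves \eqref{mainest}.

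Conversely, the graph of $df$ has Hofer distance at most $\|f\|_{C^0}$ from $L_0$. Since any minimal element of $\cL$ can play the role of $L_0$, the two topologies coincide.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{theoRigid}:}
Let $\mathcal N$ be the kernel of $\Delta+\lambda$ on $L_0$. Choose a vector space $\mathfrak m$ of Hamiltonians of Killing fields which restricts isomorphically onto $\mathcal N$. Let $L$ be minimal and Hofer-close to $L_0$. By Theorem \ref{theoMain}, it is $C^\infty$-close to $L_0$. For small $H\in\mathfrak m$, the submanifold $\phi_H(L)$ is minimal. Let $\Psi_L(H)$ be the $L^2$-projection of its potential to $\mathcal N$.

We have $\Psi_{L_0}(0)=0$, and the differential of $\Psi_{L_0}$ at $0$ is, up to sign, the restriction map $\mathfrak m\to\mathcal N$. Since $\Psi_L$ is $C^1$-close to $\Psi_{L_0}$, it vanishes at some small $H$. For this $H$, the potential $f$ of $\phi_H(L)$ is small and orthogonal to $\mathcal N$. Hence \eqref{pde} gives
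\[
\|f\|_{C^{2,1/2}}\leq C\|\Delta f+\lambda f\|_{C^{0,1/2}}\leq C'\|f\|_{C^{2,1/2}}^2 ,
\]
so $f=0$ and $\phi_H(L)=L_0$. For $X=Q^n$, the isometry $\phi_H$ is induced by an element of $SO(n+2)$, and the Gauss map is equivariant with respect to this group. This proves the second statement.
\qed

\section{Minimal Lagrangian submanifolds of $Q^n$ in one Hamiltonian isotopy class}

In this section, we prove Theorem \ref{theoEx}. The examples are Gauss maps of rotational hypersurfaces as in \cite{LMW} and \cite[Theorem 1.3]{LMVVW}. We use a parametrization in which embeddedness and the isotopy are visible.

Let $\varphi:\R\to(-\pi/2,\pi/2)$ be a smooth function with $\varphi(t+\pi)=\varphi(t)$. For $t\in\R$ and $w\in S^{n-1}(1)$, define orthonormal vectors in $\R^2\times\R^n$ by
\[
a=(-\sin t,\cos t,0),\qquad b=(-\sin\varphi(t)\cos t,\,-\sin\varphi(t)\sin t,\,\cos\varphi(t)\,w),
\]
and let $L_\varphi\subset Q^n$ be the set of all points $[a+ib]$. The induced metric is
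\begin{equation}\label{metric}
\tfrac12\big((\cos^2\varphi+\varphi'^2)\,dt^2+\cos^2\varphi\;g_{S^{n-1}}\big).
\end{equation}
The plane spanned by $a$ and $b$ meets $\R^2\times\{0\}$ in the line $\R a$. Hence it determines $(t,w)$ up to the identification $(t+\pi,-w)\sim(t,w)$, and $L_\varphi$ is an embedded copy of $(S^1\times S^{n-1})/\Z_2$. The K\"ahler form pulls back to a constant multiple of the differential of $\langle b,da\rangle=\sin\varphi\,dt$, so $L_\varphi$ is Lagrangian. For $\varphi=0$ we obtain the Gauss image $L_0$ of the theorem. If
\begin{equation}\label{flux}
\int_0^\pi\sin\varphi\,dt=0,
\end{equation}
then the functions $\varphi_s=\arcsin(s\sin\varphi)$, $s\in[0,1]$, define an exact isotopy of embedded Lagrangian submanifolds. In this case $L_\varphi$ is Hamiltonian isotopic to $L_0$.

The mean curvature vector of $L_\varphi$ is $O(n)$-invariant, and every invariant normal field is the normal part of a variation of $\varphi$. By \eqref{metric}, $L_\varphi$ is therefore minimal if and only if $\varphi$ is a critical point of
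\[
\int\cos^{n-1}\varphi\,\sqrt{\cos^2\varphi+\varphi'^2}\,dt .
\]
The Euler--Lagrange equation has the first integral
\[
\frac{\cos^{n+1}\varphi}{\sqrt{\cos^2\varphi+\varphi'^2}}=c^n .
\]
For $c\in(0,1)$, the solution oscillates between $\pm\arccos c$, and a translation by half a period changes its sign. The substitution $x=c/\cos\varphi$ shows that the period is
\[
P(c)=4\int_c^1\frac{x^n\,dx}{\sqrt{(x^2-c^2)(1-x^{2n})}} .
\]
This function is continuous, with $P(c)\to2\pi/n$ as $c\to0$ and $P(c)\to2\pi/\sqrt n$ as $c\to1$.

If $n=3$ or $n\geq5$, there is an integer $k$ with $\sqrt n<2k<n$, and hence some $c\in(0,1)$ with $P(c)=\pi/k$. The corresponding solution satisfies $\varphi(t+\pi)=\varphi(t)$ and \eqref{flux}. So $L_\varphi$ is minimal and Hamiltonian isotopic to $L_0$. At a maximum of $\varphi$, the planes tangent to $S^{n-1}$ have sectional curvature $2/c^2>2$ by \eqref{metric}, whereas all sectional curvatures of $L_0$ are at most $2$. Thus $L_\varphi$ is not isometric to $L_0$.

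Finally, let $n=3$. The eigenvalues of $-\Delta$ on $L_0$ are $2(k^2+l(l+1))$, where $k,l\geq0$ and $k+l$ is even. The value $\lambda=6$ occurs only for $k=l=1$. The eigenfunctions are the combinations of products of a coordinate of $a$ and a coordinate of $b$, and these are the restrictions of the Hamiltonians of the infinitesimal rotations mixing $\R^2$ and $\R^3$. Hence $L_0$ is Hamiltonian rigid. This completes the proof of Theorem \ref{theoEx}.
\qed

\end{document}
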